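# Planted colorings in sublinear time: optimal error and the sharp constant in the exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** An adversary plants a balanced $k$-coloring in a $d$-regular $\lambda$-expander on $n$ vertices. For constant $k$, and under a minimum-degree assumption, Wrzos-Kaminska gave a coloring oracle with error $O(\sqrt{\lambda/d})$ and preprocessing and query time $\widetilde O(n^{1/2+O(1/\log(d/\lambda))})$. We reduce the error to $O((k\lambda/d)^2)$ and prove that this is optimal. We remove the degree assumption and allow $k$ to grow. We also prove upper and lower bounds showing that the optimal exponent of $n$ is
$$\frac12+\frac{\ln(k-1)}{2\ln(d/\lambda)}+O_k\!\left(\frac1{\ln^2(d/\lambda)}\right).$$
Both bounds extend to a full trade-off between preprocessing and query time. The lower bounds hold for fixed $d$ and $\lambda\ge C\sqrt d$, against adaptive algorithms.

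## 1. Introduction

### The model

Let $\bar G$ be a simple $d$-regular *host* graph on $n$ vertices. Assume that all its adjacency eigenvalues except the top one have absolute value at most $\lambda$. Let $\chi:V\to\mathbb Z_k$, $k\ge3$, have color classes $V_i$ of size $n/k$. Deleting the monochromatic edges of $\bar G$ gives the input graph $G$. We call $(G,\chi)$ an *instance*. This is the adversarial model of David and Feige [DF].

An algorithm knows $n,d,\lambda,k$. A *probe* asks for the degree of a vertex of $G$, or for its $i$-th neighbor. Arithmetic operations and uniform random draws have unit cost.

A *coloring oracle* runs a randomized preprocessing phase that fixes a labeling $f:V\to\mathbb Z_k$. On query $v$ it returns $f(v)$. The *error* of $f$ is the fraction of vertices with $f(v)\ne\pi(\chi(v))$, minimized over permutations $\pi$ of the colors.

Throughout, $\widetilde O$ hides a factor $(k\log n)^{O(1)}$.

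### Previous results

Building on Alon and Kahale [AK], David and Feige [DF] obtain error $O((\lambda/d)^2)$ for a constant number of colors. Their algorithm takes polynomial time and reads the whole graph.

The best sublinear result I know of is due to Wrzos-Kaminska [W, Theorem 1.1]. It assumes that $k$ is constant, that $\lambda\le c_kd$, and that every vertex of $G$ has degree $\Omega(d)$. It gives error $O(\sqrt{\lambda/d})$ with preprocessing time, space and query time $\widetilde O(n^{1/2+O(1/\log(d/\lambda))})$. That paper leaves the constant in the exponent unspecified and proves no lower bound.

For the related problem of graph clustering, preprocessing–query trade-offs appear in [GKLMS, KKW]. Lower bounds of the form $n^{1/2+\Omega(\varepsilon)}$ for clusterability and expansion problems appear in [CKKMP, PS]. These results concern different promises and do not give matching constants in the exponent.

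### New results

Let $C$ be a sufficiently large absolute constant, and put
$$\beta_+=\frac12+\frac{\ln(k-1)}{2\ln\frac{d}{Ck\lambda}},\qquad \beta_-=\frac12+\frac{\ln(k-1)}{2\ln\frac{Ckd}{\lambda}}.$$
Note that $\beta_+<1$ whenever $d\ge Ck^2\lambda$.

**Theorem 1 (oracle).** Let $k\ge3$ and $d\ge Ck^2\lambda$, and let $1\le N\le n$ be an integer. There is a coloring oracle with

- preprocessing time and space $\widetilde O\big(N(n/N)^{\beta_+}\big)$,
- query time $\widetilde O\big((n/N)^{\beta_+}\big)$,

whose error on every instance is at most $11(k\lambda/d)^2$ with probability at least $0.9$. All parameters may depend on $n$, and no minimum degree is assumed.

**Theorem 2 (probe lower bound).** Fix $k\ge3$, $\delta>0$, and $d,\lambda$ with $C\sqrt d\le\lambda\le d/(Ck^2)$. There is $c>0$ such that the following holds for infinitely many $n$. Suppose an oracle makes at most $P$ probes in preprocessing and at most $Q\ge1$ probes per query. Suppose that on every instance its error is at most $1-1/k-\delta$ with probability at least $0.9$. Then
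$$P+NQ\ \ge\ c\,N(n/N)^{\beta_-}\qquad\text{for all integers }1\le N\le n.$$

**Theorem 3 (error lower bound).** Fix $k,d,\lambda$ as in Theorem 2. For infinitely many $n$, no algorithm achieves error at most $(k\lambda/d)^2/200$ with probability greater than $1/2$ on every instance, even if it reads all of $G$.

The hard inputs in Theorems 2 and 3 are regular of degree at least $d/2$. Both lower bounds therefore also hold in the restricted model of [W].

These theorems improve on [W] in four ways.

1. **Error.** The error drops from $O(\sqrt{\lambda/d})$ to $O((k\lambda/d)^2)$, which is optimal up to an absolute constant.
2. **Exponent.** Both $\beta_+$ and $\beta_-$ equal $\frac12+\frac{\ln(k-1)}{2\ln(d/\lambda)}+O_k(\ln^{-2}(d/\lambda))$. Taking $N=1$ shows that the factor $n^{\Theta(1/\log(d/\lambda))}$ is necessary and determines its leading constant. This holds even for the task of beating random guessing.
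3. **Trade-off.** Theorem 1 gives $P+NQ=\widetilde O(N(n/N)^{\beta_+})$, so the bounds match in the same sense for every $N$. In particular, query time $n^{\xi}$ is possible for any fixed $\xi>0$ with polynomially sublinear preprocessing, when $k$ is constant.
4. **Generality.** The oracle works in the original model of [DF], and $k$ need not be constant.

### Ideas and credit

Estimating a polynomial of the adjacency matrix from collisions of random walks follows [GR, KKW, W]. The final recoloring step comes from [AK, DF]. Our oracle adds three ingredients:

- Weighted walks give access to the *unnormalized* adjacency matrix, which tolerates vertices of low degree.
- The polynomial has essentially no coefficient growth beyond the factor $k-1$ per step that compensates for the decay of the signal.
- A doubling procedure uses each oracle to label a training sample for a faster one.

The probe lower bound uses lifts with noisy edge labels, as in [CKKMP, PS]. Our analysis bounds the information gained by a sum of *squared* posterior correlations. We then reveal the hidden labels at all collisions. What remains is a random coloring of a forest, whose correlations can be bounded regardless of how the algorithm adapted.

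## 2. The oracle

Put
$$\theta=\frac1{k-1},\quad d'=\frac{(k-1)d}{k},\quad \rho=\frac{2\lambda}d,\quad \epsilon=\frac\rho\theta,\quad L=\ln\frac1\epsilon,\quad \omega=e^{2\pi \mathrm i/k}.$$
Then $\epsilon\le 2/(Ck)$, so $L\ge\ln(Ck/2)$. Also $L\le\ln n$, because $\lambda\ge1$.

We write $\|\cdot\|$ for the operator norm, $\|\cdot\|_F$ for the Frobenius norm, and $J$ for the all-ones matrix. In this section, constants in $O(\cdot)$ are absolute and do not depend on $C$.

### 2.1 The spectrum

Let $\Pi_0=J/n$. Let $\Pi$ be the orthogonal projection onto the mean-zero vectors that are constant on color classes. Thus
$$n\Pi(u,v)=k\,\mathbf 1[\chi(u)=\chi(v)]-1.$$
The matrix $W_\chi=\Pi_0-\theta\Pi$ has entry $0$ on monochromatic pairs and entry $\frac{k}{(k-1)n}$ on all other pairs.

Let $A$ be the adjacency matrix of $G$. Put $W=A/d'$ and $\Delta=\operatorname{diag}(\deg(v)/d')$.

**Lemma 4.** We have $\|W-W_\chi\|\le\rho$ and $\|\Delta W\|\le1+4\rho$. Every column sum of $\Delta W$ is at most $9/4$.

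*Proof.* Write the host adjacency matrix as $\frac dnJ+E$, where $\|E\|\le\lambda$. Let $\Omega=\operatorname{diag}(\omega^{\chi(v)})$. The monochromatic part of $E$ is $\frac1k\sum_{j=0}^{k-1}\Omega^jE\Omega^{-j}$. Hence
$$A-d'W_\chi=\frac1k\sum_{j=1}^{k-1}\left(E-\Omega^jE\Omega^{-j}\right),$$
which has norm at most $2\lambda(k-1)/k=\rho d'$.

The diagonal entries of $\Delta$ lie in $[0,3/2]$. This gives the column-sum bound and $\|\Delta-I\|\le1$. The diagonal of $\Delta-I$ is the vector $(W-W_\chi)\mathbf 1$, of length at most $\rho\sqrt n$. Each row of $W_\chi$ has length at most $2/\sqrt n$. Therefore
$$\|\Delta W\|\le\|W\|+\|(\Delta-I)W_\chi\|_F+\|(\Delta-I)(W-W_\chi)\|\le(1+\rho)+2\rho+\rho.\qquad\square$$

By Weyl's inequality, $W$ has one eigenvalue in $I_+=[1-\rho,1+\rho]$ and $k-1$ eigenvalues in $I_-=[-\theta-\rho,-\theta+\rho]$. All other eigenvalues lie in $I_0=[-\rho,\rho]$.

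### 2.2 A polynomial filter

Let $\alpha=2\beta_+-1\in(0,1)$.

**Lemma 5.** For every $y\ge1$ there is an explicit polynomial $p(x)=\sum_{i=1}^{\ell}c_ix^i$ with the following properties, where $B=\sum_i|c_i|$.

(a) $|p-1|\le\epsilon$ on $I_-$, $\ |p|\le\epsilon$ on $I_+$, and $p^2\le1/y$ on $I_0$.

(b) $B^2(1+4\rho)^\ell=\widetilde O(y^\alpha)$ and $(9/4)^\ell=\widetilde O(\sqrt y)$.

*Proof.* For an integer $t\ge1$ chosen below, set
$$m=\lceil 4t\ln k/L\rceil+14,\qquad \nu=t+m,\qquad j=\lceil6\nu/L^2\rceil+2.$$
Put $z=1+x/\theta$ and
$$b=\Big(-\frac x\theta\Big)^t\Big(\frac{1-x}{1+\theta}\Big)^m=(1-z)^t(1-z/k)^m.$$
Expand $1/b=\sum_{i\ge0}a_iz^i$. Then $a_i\ge0$ and $\sum_ia_iL^{-i}\le(1-1/L)^{-\nu}\le e^{2\nu/L}$. Define
$$p=b\sum_{i<j}a_iz^i.$$

*On $I_-$* we have $|z|\le\epsilon$. Since $\epsilon L\le e^{-L/2}$,
$$|p-1|=\Big|b\sum_{i\ge j}a_iz^i\Big|\le e^{\epsilon\nu}(\epsilon L)^je^{2\nu/L}\le e^{3\nu/L-jL/2}\le\epsilon.$$

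Next, $2kL\le e^{2L}$ gives
$$\Phi:=\sum_{i<j}a_i(2k)^i\le(2kL)^je^{2\nu/L}\le(2kL)^3e^{14\nu/L}.$$

*On $I_+$* we have $|z|\le2k$, $|1-z|\le k$ and $|1-z/k|\le\epsilon$. As $L\ge28$,
$$|p|\le k^t\epsilon^m\Phi\le k^te^{-mL+6L+(t+m)/2}\le k^{2t}e^{-mL/2+6L}\le\epsilon.$$

*Coefficients.* The sum of the absolute values of the coefficients is submultiplicative, and it equals $k$ for the polynomial $z$. So $B\le(k-1)^t2^m\Phi$. Moreover $\nu\le5t+15$, and $\ell=\deg p\le10t+33$. Using $\ln k\le2\ln(k-1)$ and $40\rho\le1/L$, we obtain
$$B^2(1+4\rho)^\ell\le\Lambda\,(k-1)^{2t(1+\kappa/L)},\tag{1}$$
where $\kappa$ is an absolute constant and $2\le\Lambda=O((kL)^6)$.

*On $I_0$*, since $x^t$ divides $p$, we have $p^2\le B^2\rho^{2t}\le\Lambda e^{-2t(L-\kappa)}$. Choosing
$$t=\left\lceil\frac{\ln(\Lambda y)}{2(L-\kappa)}\right\rceil$$
completes (a).

For (b), note that $(1+\kappa/L)/(L-\kappa)\le1/(L-2\kappa)$. For large $C$ we also have $L-2\kappa\ge\ln\frac d{Ck\lambda}$. So the right side of (1) is at most $\Lambda k^4(\Lambda y)^\alpha$. Finally, $(9/4)^\ell=O\big((\Lambda y)^{5/(L-\kappa)}\big)=\widetilde O(\sqrt y)$. $\square$

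We only use $y\le n^{O(1)}$. Then $\ell=O(\log n)$, and $p$ can be computed in polylogarithmic time.

### 2.3 Sketches

**Lemma 6.** The matrix $M=p(W)$ satisfies $\|M\|^2\le2$ and
$$\|M^2-\Pi\|\le5\epsilon+\frac1y,\qquad \|M^2-\Pi\|_F\le6\epsilon\sqrt k+\frac{\sqrt n}y,\qquad \|M^2\|_F\le2\sqrt k+\frac{\sqrt n}y.$$
Given $v$, in time $\widetilde O(y^{2\beta_+})$ one can sample a sparse vector $\psi_v$ with $\mathbb E\psi_v=M\mathbf 1_v$. The matrix $\Gamma=\sum_v\operatorname{Cov}(\psi_v)$ satisfies
$$\|\Gamma\|\le y^{-1/2},\qquad\|\Gamma\|_F\le\sqrt n/y.$$

*Proof.* Let $\hat\Pi$ be the spectral projection of $W$ for $I_-$. We have $(W+\theta I)\Pi=(W-W_\chi)\Pi$. On the range of $I-\hat\Pi$, all eigenvalues of $W+\theta I$ are at least $\theta-\rho$. Since $\Pi$ and $\hat\Pi$ have equal rank,
$$\|\hat\Pi-\Pi\|=\|(I-\hat\Pi)\Pi\|\le\frac\rho{\theta-\rho}\le2\epsilon.$$
The difference $\hat\Pi-\Pi$ has rank at most $2k$. By Lemma 5, $M^2-\hat\Pi$ has $k$ eigenvalues of absolute value at most $3\epsilon$, and its other eigenvalues lie in $[0,1/y]$. The bounds on $M$ follow.

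To sample, choose $i$ with probability $|c_i|/B$. Run a simple random walk $v=v_0,\dots,v_i$ in $G$, and set
$$\xi_v=B\operatorname{sgn}(c_i)\prod_{s<i}\frac{\deg(v_s)}{d'}\cdot\mathbf 1_{v_i}.$$
If $v$ is isolated, set $\xi_v=0$. Then $\mathbb E\xi_v=M\mathbf 1_v$. The matrix $\mathbb E\,\xi_v\xi_v^\top$ is diagonal, with $w$-th entry $B\sum_i|c_i|(\Delta W)^i(v,w)$.

Summing over $v$ gives a matrix $\operatorname{diag}(\mu)$. By Lemma 4,
$$\|\mu\|_2\le B^2(1+4\rho)^\ell\sqrt n,\qquad\|\mu\|_\infty\le B^2(9/4)^\ell.$$
Let $\psi_v$ be the average of $r$ independent copies of $\xi_v$, where
$$r=\left\lceil B^2\max\{y(1+4\rho)^\ell,\ \sqrt y\,(9/4)^\ell\}\right\rceil=\widetilde O(y^{1+\alpha}).$$
Then $0\preceq\Gamma\preceq\operatorname{diag}(\mu)/r$, which gives both bounds on $\Gamma$. $\square$

We have $\sum_v\mathbb E\,\psi_v\psi_v^\top=M^2+\Gamma$. Hence, for independent uniform vertices $u,v$ and independent sketches $\psi,\psi'$,
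$$\mathbb E\big(n\langle\psi_u,\psi'_v\rangle\big)^2=\|M^2+\Gamma\|_F^2.\tag{2}$$

**Consistency.** Whenever a query procedure below needs randomness, we draw its list of uniform random numbers once, during preprocessing. We use this same list for every query vertex. Each procedure then defines a fixed labeling, and the space for the list is bounded by the query time. Across vertices the analysis uses only linearity of expectation and union bounds, so sharing the list is harmless.

### 2.4 Three procedures

Let $\eta=11(k\lambda/d)^2$, so that $\eta\le11/(Ck)^2$.

**Lemma 7 (cleanup).** Let $f$ have error at most $1/(20k)$. With $O(k\log n)$ evaluations of $f$ per query, one obtains a labeling that has error at most $\eta$ with probability at least $1-n^{-2}$.

*Proof.* On query $v$, sample $O(k\log n)$ neighbors of $v$. Return the color that is least frequent among their $f$-labels. Isolated vertices get any color.

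Rename the colors so that $X=\{v:f(v)\ne\chi(v)\}$ has size at most $n/(20k)$. Let $\bar d(v,S)$ be the number of host neighbors of $v$ in $S$. For every set $S$,
$$\sum_v\big(\bar d(v,S)-d|S|/n\big)^2=\|E\mathbf 1_S\|^2\le\lambda^2|S|.$$
Apply this to all the classes $V_i$. At most $4k^2\lambda^2n/d^2$ vertices have $\bar d(v,V_i)<d/(2k)$ for some $i$. Applying it to $X$ shows that at most $20k\lambda^2n/d^2$ vertices have $\bar d(v,X)>d/(10k)$. Together these are at most $\eta n$ vertices.

Any other vertex $v$ has at most $0.1d/k$ neighbors in $G$ with label $\chi(v)$. It has at least $0.4d/k$ neighbors with each other label. By a Chernoff bound, $v$ is colored correctly with probability at least $1-n^{-3}$. A union bound finishes the proof. $\square$

The first labeling is obtained by comparing the members of a small sample, as in [CPS, W].

**Lemma 8 (start).** With preprocessing and query time $\widetilde O(n^{\beta_+})$, one obtains a labeling that has error at most $1/(20k)$ with probability at least $0.97$.

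*Proof.* Take $y=Ck^2\sqrt n$. Let $u,v$ be independent uniform vertices. Splitting into bias and variance, (2) and Lemma 6 give
$$\mathbb E\big(n\langle\psi_u,\psi'_v\rangle-n\Pi(u,v)\big)^2=\|M^2-\Pi\|_F^2+\|M^2+\Gamma\|_F^2-\|M^2\|_F^2=O\Big(\frac1{Ck}\Big).$$
Declare that $u$ and $v$ have the same color if $n\langle\psi_u,\psi'_v\rangle>k/2-1$. Since $n\Pi(u,v)\in\{-1,k-1\}$, this test errs with probability $O(1/(Ck^3))$.

Sample $q=\lceil k\ln(100k)\rceil$ vertices. With probability at least $0.99$ the sample contains every color. With probability $1-O(q^2/(Ck^3))\ge0.99$ all tests within the sample are correct. When both events hold, the tests partition the sample into its $k$ color classes.

Label a query vertex by the class of the first sampled vertex that passes the test with it, and arbitrarily if none passes. The expected fraction of vertices for which any of these $q$ tests errs is $O(q/(Ck^3))\le1/(2000k)$. By Markov's inequality, this fraction is at most $1/(20k)$ with probability at least $0.99$. $\square$

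**Lemma 9 (training).** Let $f$ have error at most $\eta$, and let $1\le N\le n$. Using $\widetilde O(N)$ evaluations of $f$ and additional time $\widetilde O(N(n/N)^{\beta_+})$, one can build a labeling $f'$ with these properties:

- It can be evaluated in time $\widetilde O((n/N)^{\beta_+})$, without calling $f$.
- Its error is at most $1/(20k)$ with probability at least $1-1/(100\log_2n)$.

*Proof.* Rename the colors so that the identity permutation attains the error of $f$, and let $F_i=f^{-1}(i)$. Put
$$h=\lceil Ck\log_2n\rceil,\qquad y=h^2\sqrt{n/N},\qquad q=hkN.$$
Sample independent uniform vertices $u_1,\dots,u_q$, with independent sketches. Store the sparse vectors
$$g_i=\frac nq\sum_{j:\,f(u_j)=i}\psi^{(j)}_{u_j}\qquad(i\in\mathbb Z_k)$$
in search trees. On query $v$, compute the scores $s_i(v)=\langle\psi_v,g_i\rangle$ and return a color with the largest score. The time bounds follow from Lemma 6.

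We have $\mathbb Eg_i=M\mathbf 1_{F_i}$ and $\mathbb Es_i=M^2\mathbf 1_{F_i}$. Define
$$\mathcal N=\frac1n\sum_i\|s_i-M^2\mathbf 1_{F_i}\|^2.$$
Apply the law of total variance to each $s_i(v)$, conditioning on $\psi_v$. Together with (2), this gives
$$\mathbb E\mathcal N\le\frac1n\sum_i(M\mathbf 1_{F_i})^\top\Gamma(M\mathbf 1_{F_i})+\frac{\|M^2+\Gamma\|_F^2}q\le\frac2{\sqrt y}+\frac{8k+8n/y^2}q\le\frac{18}h.$$
By Markov's inequality, $\mathcal N\le1800/(Ck)$ with the stated probability.

Now $\Pi\mathbf 1_{V_i}=\mathbf 1_{V_i}-\frac1k\mathbf 1$. So every misclassified vertex contributes at least $1/2$ to $\sum_i\|s_i-\Pi\mathbf 1_{V_i}\|^2$. Write
$$s_i-\Pi\mathbf 1_{V_i}=(s_i-M^2\mathbf 1_{F_i})+(M^2-\Pi)\mathbf 1_{F_i}+\Pi(\mathbf 1_{F_i}-\mathbf 1_{V_i}).$$
The error of $f'$ is therefore at most
$$6\big(\mathcal N+\|M^2-\Pi\|^2+2\eta\big)=O\Big(\frac1{Ck}\Big)\le\frac1{20k}.\qquad\square$$

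**Proof of Theorem 1.** Apply Lemma 8 and then Lemma 7 to obtain $f_0$. For $j=1,\dots,\lfloor\log_2N\rfloor$, apply Lemma 9 to $f_{j-1}$ with parameter $2^j$, and then apply Lemma 7. Call the result $f_j$. Every stage uses fresh randomness.

The total failure probability is at most $0.03+0.01+(1+\log_2n)/n^2<0.1$. If no stage fails, every $f_j$ has error at most $\eta$.

Evaluating $f_j$ does not call any earlier labeling, and takes time $\widetilde O((n/2^j)^{\beta_+})$. Building $f_j$, including the evaluations of $f_{j-1}$, takes time $\widetilde O(2^j(n/2^j)^{\beta_+})$. Since $\beta_+<1$, this is $\widetilde O(N(n/N)^{\beta_+})$ for each of the $O(\log n)$ stages. The last $f_j$ is the required oracle. $\square$

## 3. Hard instances and the error lower bound

From now on $k,d,\lambda$ are fixed, with $C\sqrt d\le\lambda\le d/(Ck^2)$. Base graphs have $n_0$ vertices, where $n_0\to\infty$ through even integers.

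Call a simple $D$-regular graph $H$ on $n_0$ vertices *good* if $\|A_H-\frac D{n_0}J\|\le2\sqrt D$. We use three published facts, each for fixed $D\ge3$.

- **(F1)** [Fri, Bor] A uniformly random simple $D$-regular graph is good with probability $1-o(1)$.
- **(F2)** [Bol] Pair up $D$ half-edges per vertex uniformly at random (the configuration model). The result is simple with probability bounded away from zero. Conditioned on being simple, it is uniform.
- **(F3)** [ACKM, Theorem 1, applied to shift $4$-lifts] Let $H$ be good. Let $A_\zeta$ be the Hermitian matrix with independent uniform entries $\zeta_e\in\{\pm1,\pm\mathrm i\}$ on the edges of $H$, and zeros elsewhere. Then $\|A_\zeta\|\le\kappa_1\sqrt D$ with probability $1-o(1)$, uniformly in $H$. Here $\kappa_1$ is an absolute constant.

Orient the edges of $H$ and give them labels $Z_e\in\mathbb Z_k$. Reversing an edge negates its label. The *lift* $H^Z$ has vertex set $V(H)\times\mathbb Z_k$. For each edge $e=(a,b)$ and each $i$, it joins $(a,i)$ to $(b,i+Z_e)$.

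**Lemma 10.** Let $H$ be good, and let the labels $Z_e$ be independent with arbitrary laws. The adjacency matrix $A$ of $H^Z$ satisfies $\|A-\mathbb EA\|\le\kappa_2\sqrt D$ with probability $1-o(1)$, for an absolute constant $\kappa_2$.

*Proof.* The Fourier transform on $\mathbb Z_k$ splits $A-\mathbb EA$ into $k$ Hermitian blocks. The $j$-th block $A_w$ has edge entries $w_e=\omega^{jZ_e}-\mathbb E\omega^{jZ_e}$. These are independent, have mean zero, and satisfy $|w_e|\le2$.

Given $w$, draw $\zeta_e\in\{\pm1,\pm\mathrm i\}$ independently, with
$$\Pr[\zeta_e=z\mid w]=\tfrac14\big(1+\tfrac12\operatorname{Re}(\bar zw_e)\big).$$
Unconditionally the $\zeta_e$ are independent and uniform, and $\mathbb E[\zeta_e\mid w]=w_e/4$. By Jensen's inequality, (F3), and the bound $\|A_\zeta\|\le D$,
$$\mathbb E\big(\|A_w\|/4-\kappa_1\sqrt D\big)_+\le\mathbb E\big(\|A_\zeta\|-\kappa_1\sqrt D\big)_+=o(1).$$
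Now apply Markov's inequality and a union bound over $j$. $\square$

Suppose all labels are uniform on $\mathbb Z_k\setminus\{0\}$. Then $\chi(a,i)=i$ is a proper coloring of $H^Z$, and
$$\mathbb EA=A_H\otimes\theta(J_k-I_k),\qquad\|\mathbb EA-DW_\chi\|\le2\sqrt D.\tag{3}$$

**Lemma 11 (finding a host).** Let $G$ be a simple $d_1$-regular graph with a balanced proper coloring $\chi$, where $n/k$ is even and sufficiently large. Suppose that $0\le d'-d_1\le\lambda/6$ and $\|A-d_1W_\chi\|\le\lambda/2$. Then $(G,\chi)$ is an instance, and $d_1\ge d/2$.

*Proof.* Add a good $(d-d_1)$-regular graph on each color class. Such graphs exist by (F1), since $d-d_1\ge d/k\ge3$. The result is $d$-regular. Its adjacency matrix is within distance $\lambda/2+2\sqrt d\le3\lambda/4$ in norm of
$$d_1W_\chi+(d-d_1)(\Pi_0+\Pi)=d\,\Pi_0+\tfrac k{k-1}(d'-d_1)\Pi.$$
The last term has norm at most $\lambda/4$, so the result is a valid host. Finally, $d_1\ge2d/3-\lambda/6\ge d/2$. $\square$

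**Proof of Theorem 3.** Take a good graph $H$ of degree $D=\lfloor d'\rfloor$. Put $\sigma=(k\lambda/(8d))^2$, and choose $S\subseteq V(H)$ of size $\lfloor\sigma n_0\rfloor$.

Orient the cut edges out of $S$, and label them uniformly from $\{2,\dots,k-1\}$. Label all other edges uniformly from $\{1,\dots,k-1\}$. All labels are independent. On $G=H^Z$, both
$$\chi(a,i)=i\qquad\text{and}\qquad\chi'(a,i)=i+\mathbf 1_S(a)$$
are balanced proper colorings. Indeed, if we use $\chi'$ as the second coordinate, the cut labels become uniform on $\{1,\dots,k-2\}$ and the other labels are unchanged.

In either coordinate system, the law of a cut label has $\ell_1$-distance $2\theta$ from the uniform law on nonzero labels. So $\mathbb EA$ differs from $A_H\otimes\theta(J_k-I_k)$ only in two off-diagonal blocks. These are $A_H[S,S^c]\otimes E'$ and its transpose, where $\|E'\|\le2\theta$. The difference has norm at most
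$$2\theta\big(D\sqrt\sigma+2\sqrt D\big)\le\lambda/4+2\sqrt d.$$
By Lemma 10 and (3), with probability $1-o(1)$ both $\|A-DW_\chi\|$ and $\|A-DW_{\chi'}\|$ are at most $\lambda/4+(4+\kappa_2)\sqrt d\le\lambda/2$. Fix such a graph $G$. By Lemma 11, both $(G,\chi)$ and $(G,\chi')$ are instances.

The two colorings differ on a fraction $|S|/n_0$ of the vertices. After any nonidentity permutation of the colors, they differ on a fraction at least $2(1-\sigma)/k>\sigma$. By the triangle inequality, every labeling has error at least $|S|/(2n_0)$ for one of the two instances. For large $n_0$ this exceeds $(k\lambda/d)^2/200$. The algorithm sees the same input in both cases, so it cannot succeed with probability greater than $1/2$ on both. $\square$

## 4. The probe lower bound

In this section, constants in $O(\cdot)$ and $\Omega(\cdot)$ may depend on $k,d,\lambda,\delta$.

### 4.1 The hard distribution

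Put
$$\kappa_3=4(\kappa_2+2)^2,\qquad g=\left\lfloor\frac{\lambda^2}{\kappa_3d}\right\rfloor\ge1,\qquad D=\lfloor d'/g\rfloor.$$
Then
$$4k^4\le(d/\lambda)^2\le D\le2\kappa_3(d/\lambda)^2.\tag{4}$$
Define $\gamma$ by $\theta^2=D^{-\gamma}$. By (4), $\sqrt D\,\theta^2\ge2$, so $\gamma<1/2$.

Draw the following independently:

- a $D$-regular multigraph $H$ on $n_0$ vertices, from the configuration model;
- a uniform hidden label $X_a\in\mathbb Z_k$ for each vertex $a$ of $H$;
- a uniform nonzero label $Z_e$ for each edge $e$.

For $e=(a,b)$ put $Y_e=X_a-X_b+Z_e$. The input $G$ is obtained from $H^Y$ by replacing each vertex by $g$ copies and each edge by a complete bipartite graph. Thus $n=n_0kg$. All copies of $(a,i)$ have color $i+X_a$.

The map $(a,i)\mapsto(a,i+X_a)$ is an isomorphism from $H^Y$ to $H^Z$. If $H$ is good, Lemma 10 and (3) therefore give, with probability $1-o(1)$,
$$\|A-gDW_\chi\|\le(\kappa_2+2)g\sqrt D\le(\kappa_2+2)\sqrt{gd}\le\lambda/2.$$
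Also $0\le d'-gD<g\le\lambda/6$. By (F1), (F2) and Lemma 11, we obtain an instance with probability at least some constant $p_0>0$.

Order the adjacency lists of $G$ by half-edge of $H$, and then by copy. Degree probes reveal nothing. A neighbor probe can be simulated by one *step*: name a half-edge of $H$, and receive its partner and the label $Y_e$ of the resulting edge.

### 4.2 The information gained by adaptive exploration

**Proposition 12.** Let $U$ be a fixed set of $N\ge1$ vertices of $H$. Let $\tau$ be the transcript of a deterministic adaptive algorithm that makes at most $T$ steps, where $N\le T\le n_0/4$. Then the mutual information satisfies
$$I(X_U;\tau)=O\left(\Big(N+\frac{T^2}{n_0}\Big)^{2\gamma}\,\frac{T^{2-2\gamma}}{n_0}\right).$$

*Proof.* We may assume that the algorithm makes exactly $T$ steps and always names an unrevealed half-edge. At step $s$ it names a half-edge at a vertex $a_s$. It receives a partner at a vertex $b_s$, and a label $Y_s$. Let $\mathcal F_s$ be the $\sigma$-field generated by $X_U$ and the first $s$ steps.

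As a function of $X$, the likelihood of a partial transcript is a constant times the indicator of the constraints
$$Y_e-X_a+X_b\ne0\qquad\text{for every revealed edge }e=(a,b).\tag{5}$$
So, given $\mathcal F_s$, the vector $X$ is uniform among the assignments that extend $X_U$ and satisfy (5). The pairing of the remaining half-edges is uniform and independent of $X$. In particular, for every vertex $b$,
$$\Pr[b_s=b\mid\mathcal F_{s-1}]\le\frac D{Dn_0-2T}\le\frac2{n_0}.\tag{6}$$

**Step 1: information is bounded by squared correlations.** For a $\sigma$-field $\mathcal F$, define
$$K_{\mathcal F}(a,b)=\sum_{j=1}^{k-1}\Big|\mathbb E\big[\omega^{j(X_a-X_b)}\mid\mathcal F\big]\Big|^2.$$
Consider the reference experiment in which $H$ has the same law but the labels $Y_e$ are independent and uniform. Its transcript law $\mathbb Q$ does not depend on $X_U$. Hence
$$I(X_U;\tau)\le\mathbb E\,\mathrm{KL}\big(\operatorname{law}(\tau\mid X_U)\,\|\,\mathbb Q\big).$$

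Apply the chain rule to the right side. The partners have the same conditional law in both experiments, so they contribute nothing. For $j\ne0$ we have $\mathbb E\omega^{jZ_e}=-\theta$. By Parseval's identity, the conditional law of $Y_s$ has $\chi^2$-divergence $\theta^2K_{\mathcal F_{s-1}}(a_s,b_s)$ from uniform. Since $\mathrm{KL}\le\chi^2$, inequality (6) gives
$$I(X_U;\tau)\le\frac2{n_0}\sum_{s=1}^T\sum_b\mathbb E\,K_{\mathcal F_{s-1}}(a_s,b)\le\frac2{n_0}\,\mathbb E\sum_{s=1}^T\sum_bK_{\mathcal F}(a_s,b)\tag{7}$$
for every $\mathcal F\supseteq\mathcal F_T$. The second inequality is conditional Jensen. It applies because $a_s$ is $\mathcal F_{s-1}$-measurable.

**Step 2: reveal the labels at collisions.** Let $S=U\cup\{a_s,b_s:s\le T\}$, so that $|S|\le3T$. Call step $s$ a *collision* if
$$b_s\in U\cup\{a_1,b_1,\dots,a_{s-1},b_{s-1},a_s\}.$$
By (6), the expected number of collisions is at most $6T^2/n_0$. Every other step attaches a new vertex, so the edges of those steps form a forest $F$ on $S$.

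Let $R_0$ consist of $U$ and the endpoints of all collision edges. Let $F'$ be the union of the paths of $F$ between vertices of $R_0$. Let $R$ consist of $R_0$ and the vertices of degree at least three in $F'$. All leaves of $F'$ lie in $R_0$, so $|R|\le2|R_0|$. Hence
$$\mathbb E|R|\le2N+24T^2/n_0.\tag{8}$$
Each component of $F-R$ has at most two neighbors in $R$. Otherwise, the three paths between three such neighbors would lie in $F'$ and meet inside the component, at a vertex of degree at least three in $F'$.

Let $\mathcal F$ be generated by $\mathcal F_T$ and $X_R$. Given $\mathcal F$, the labels outside $S$ are uniform and independent of all other labels. Also, each vertex occurs as $a_s$ at most $D$ times. So (7) gives
$$I(X_U;\tau)\le\frac{2D}{n_0}\,\mathbb E\sum_{a,b\in S}K_{\mathcal F}(a,b).\tag{9}$$

**Step 3: correlations in the forest.** Let $\operatorname{dist}$ denote distance in $F$, let $h(a)=\operatorname{dist}(a,R)$, and put $\theta^\infty=0$. We claim that for all $a,b\in S$,
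$$K_{\mathcal F}(a,b)=O\big(\theta^{2\operatorname{dist}(a,b)}+\theta^{2h(a)+2h(b)}\big).\tag{10}$$

Since $F$ is a forest, we can choose $\phi:S\to\mathbb Z_k$, as a function of the transcript, with $\phi_a-\phi_b=Y_e$ on every edge $e=(a,b)$ of $F$. Replacing $X$ by $X'=X-\phi$ does not change $K_{\mathcal F}$. The constraints from collision edges involve only vertices of $R$. So by (5), given $\mathcal F$, the vector $X'$ is a uniform proper coloring of $F$ with prescribed values on $R$. In particular, different components of $F-R$ are conditionally independent.

First consider an unconditioned uniform proper coloring $X'$ of a tree $\mathcal T$. Its value at a root is uniform. Its edge differences are uniform and nonzero, and all these variables are independent. Hence, for $c:V(\mathcal T)\to\mathbb Z_k$,
$$\mathbb E\,\omega^{\sum_vc_vX'_v}=\begin{cases}(-\theta)^{|E_c|}&\text{if }\sum_vc_v=0,\\0&\text{otherwise.}\end{cases}\tag{11}$$
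Here $E_c$ is the set of edges whose removal splits $\mathcal T$ into two parts with nonzero $c$-sums. In the first case of (11), every component of $(V(\mathcal T),E_c)$ has $c$-sum zero. So every vertex with $c_v\ne0$ is connected in $E_c$ to another such vertex.

Now let $\mathcal T$ be a component of $F-R$ together with its set $R'$ of at most two neighbors in $R$. Expand the indicator of the prescribed values $x$ on $R'$ as
$$\mathbf 1[X'_{R'}=x]=k^{-|R'|}\sum_{c\in\mathbb Z_k^{R'}}\omega^{\sum_{v\in R'}c_v(X'_v-x_v)}.$$
Two vertices of $R'$ are at distance at least $2$. So by (11), this event has probability at least $k^{-|R'|}(1-(k-1)\theta^2)\ge k^{-|R'|}/2$.

Let $a\ne b$ lie in the component, and let $j\ne0$. Multiply the expansion by $\omega^{jX'_a}$ and take expectations. In each nonzero term, $E_c$ connects $a$ to $R'$.

Multiply it instead by $\omega^{j(X'_a-X'_b)}$. In each nonzero term, either $E_c$ connects $a$ to $b$, or it connects both to $R'$ by disjoint paths. Therefore
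$$\big|\mathbb E[\omega^{jX'_a}\mid\mathcal F]\big|\le2k^2\theta^{h(a)},\qquad\big|\mathbb E[\omega^{j(X'_a-X'_b)}\mid\mathcal F]\big|\le2k^2\max\{\theta^{\operatorname{dist}(a,b)},\theta^{h(a)+h(b)}\}.$$

The second bound proves (10) for distinct vertices of one component. The first bound holds for every $a\in S$, trivially so for $a\in R$. With conditional independence, it proves (10) for all other pairs $a\ne b$. The case $a=b$ is trivial.

**Step 4: summing.** At most $|R|D^i$ vertices have $h(a)=i$. Split the vertices according to whether $D^{h(a)}\le3T/|R|$. Using $D\theta^2\ge2$ to sum the geometric series,
$$\sum_{a\in S}\theta^{2h(a)}\le2|R|\Big(\frac{3T}{|R|}\Big)^{1-\gamma}+3T\Big(\frac{3T}{|R|}\Big)^{-\gamma}=O\big(|R|^\gamma T^{1-\gamma}\big).\tag{12}$$

Next, $F$ has at most $4|S|D^{i/2}$ ordered pairs of vertices at distance $i$. To see this, root each tree. Choose the endpoint that is farther from the lowest common ancestor, and the distance $i'\le i/2$ from that ancestor to the other endpoint. These choices determine the ancestor and leave at most $D^{i'}$ possibilities for the other endpoint. Summing over $i'$ and the two orders gives the bound.

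Split the pairs according to whether $D^{i/2}\le T$. Using $\sqrt D\,\theta^2\ge2$,
$$\sum_{a,b\in S}\theta^{2\operatorname{dist}(a,b)}\le24\,T\cdot T^{1-2\gamma}+9T^2\cdot T^{-2\gamma}=O(T^{2-2\gamma}).\tag{13}$$

Since $|R|\ge1$, inequalities (9), (10), (12) and (13) give
$$I(X_U;\tau)=O\big(\mathbb E|R|^{2\gamma}\cdot T^{2-2\gamma}/n_0\big).$$
As $2\gamma<1$, Jensen's inequality and (8) complete the proof. $\square$

### 4.3 Proof of Theorem 2

Let $T=P+NQ$, so $T\ge N$. We may assume that $N$ is at least a large constant $N_0$. Smaller values of $N$ then follow from $P+NQ\ge(P+N_0Q)/N_0$. We may also assume $T\le n_0/4$, because $N(n/N)^{\beta_-}\le n=O(n_0)$.

Choose a uniformly random set $U$ of $N$ vertices of $H$. Above each $a\in U$, choose one of the $kg$ vertices of $G$ uniformly at random. Run the preprocessing and query these $N$ vertices. If the probe budget is exceeded, which can happen only on invalid inputs, stop and answer arbitrarily.

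Let $\mathcal E$ be the event that, under some permutation of the colors, at least a fraction $1/k+\delta/2$ of the $N$ answers are correct.

With probability at least $0.9p_0$, the input is an instance and the oracle's labeling agrees with some permutation of $\chi$ on a fraction at least $1/k+\delta$ of the vertices. Fix such an outcome and such a permutation. The expected agreement on the sample is then at least $1/k+\delta$. So $\mathcal E$ has conditional probability at least $\delta/2$.

We can therefore fix the oracle's coins and the sample so that $\Pr[\mathcal E]\ge p_1:=0.45\,p_0\delta$. This gives a deterministic algorithm with at most $T$ steps, and $\mathcal E$ is determined by $(X_U,\tau)$.

If $X_U$ and $\tau$ were independent, the true colors of the $N$ vertices would be uniform, mutually independent, and independent of the answers. By Hoeffding's inequality, $\mathcal E$ would then have probability at most $k!\,e^{-\delta^2N/2}$. Data processing for the KL divergence now gives
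$$I(X_U;\tau)\ge p_1\big(\delta^2N/2-\ln k!\big)-\ln2=\Omega(N).$$
Together with Proposition 12,
$$N=O\left(\Big(N+\frac{T^2}{n_0}\Big)^{2\gamma}\frac{T^{2-2\gamma}}{n_0}\right).\tag{14}$$

Since $N+T^2/n_0\le2T$, inequality (14) first gives $N=O(T^2/n_0)$. Substituting this back into (14) gives $N=O(T^{2+2\gamma}/n_0^{1+2\gamma})$. Hence $T=\Omega(N(n/N)^{\beta})$, where
$$\beta=\frac{1+2\gamma}{2+2\gamma}=\frac12+\frac{\ln(k-1)}{2\ln\big((k-1)\sqrt D\big)}.$$
By (4), $\sqrt D\le Cd/\lambda$. So $\beta\ge\beta_-$, which proves the theorem. $\square$

## 5. What remains open

The ratio $(\beta_+-\frac12)/(\beta_--\frac12)$ tends to $1$ whenever $k=(d/\lambda)^{o(1)}$. A gap remains when $k$ is a fixed positive power of $d/\lambda$. In particular, I do not know whether polynomially sublinear recovery is possible for $k\gg\sqrt{d/\lambda}$. The lower bounds are proved for fixed $d$ and $\lambda\ge C\sqrt d$, while Theorem 1 needs neither restriction.
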